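\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\dto}{\stackrel{d}{\to}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Threshold Estimation in Heterogeneous Panels with Interactive Fixed Effects: From Two Units to Many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies threshold regression in panels with heterogeneous slopes and interactive fixed effects. The existing theory, based on Common Correlated Effects (CCE), needs a rank condition and needs the number of units $N$ to outgrow a power of the time dimension $T$. We show that a unit-specific threshold with effect $\delta$ can be estimated at the optimal rate $T\|\delta\|^2$ for every $N\ge2$. It suffices that the unit's error loading lies in the span of the other units' regressor loadings. For a threshold shared by $n$ units, with $n$ at most polynomial in $T$, the minimax rate is $S^2/(S+n)$, where $S=T\sum_i\|\delta_i\|^2$. This covers effects too small to be detected in any single unit. For shrinking effects, we give pivotal likelihood ratio confidence sets of optimal order over the whole estimable range. The growth conditions are also removed from the limit theory for the slopes. The CCE threshold estimator, in contrast, can be inconsistent when $N\|\delta\|\to0$.
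\end{abstract}

\section{Introduction}

Threshold regression lets coefficients switch when an observed variable crosses an unknown level \citep{hansen99,hansen00}. In a panel of countries or firms, both the size and the location of the switch may differ across units. The units are also exposed to common shocks, which move the regressors and the errors together. Interactive fixed effects (IFE) are the usual model for such shocks.

\citet{bkz}, henceforth BKZ, developed an asymptotic theory for this setting, using the Common Correlated Effects (CCE) method of \citet{pesaran}. Let the threshold effects be of order $T^{-\alpha}$, with $0<\alpha<1/2$. BKZ show that the estimator of a unit's threshold converges at rate $T^{1-2\alpha}$ if $T^\alpha/\sqrt N\to0$. It has the limit law of \citet{hansen00} if also $\sqrt T/N\to0$. When the threshold is common to all units, the rate becomes $NT^{1-2\alpha}$, under the same conditions. Throughout, the average loading matrix of the regressors must have full row rank, so that there can be no more factors than regressors.

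This paper asks which of these restrictions belong to the problem and which belong to the estimator. First, we consider unit-specific thresholds. We obtain the rate $T^{1-2\alpha}$ and Hansen's limit law for every $N\ge2$, fixed or growing. The rank condition is replaced by a much weaker span condition, under which the factors need not be estimable and the baseline slopes need not be identified by our moment conditions. If BKZ's rank condition holds and $N\to\infty$, however slowly, we recover the limit law that applies when the factors are observed. Two examples show that CCE cannot deliver this and that the span condition cannot simply be dropped.

Second, we consider a threshold shared by $n$ units with different effects. We find the minimax rate, which is $S^2/(S+n)$ with $S=T\sum_i\|\delta_i\|^2$. It equals BKZ's rate when $\alpha\le1/2$ and changes to $NT^{2-4\alpha}$ when $\alpha>1/2$. Consistent estimation is possible exactly when $S/\sqrt n\to\infty$. For shrinking effects we give feasible confidence sets on this whole range. Finally, we remove the growth conditions from BKZ's results on unit and mean group slopes.

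Apart from BKZ, the closest paper is \citet{kaddoura}. He studies linear heterogeneous panels with fixed $N\ge3$, shows that CCE is inconsistent there, and uses one group of units as a proxy for the factors and another as an instrument. We use that device in one of our two cases. Our other case needs no instrument group, because a threshold is identified by a discontinuity. That idea is due to \citet{yp}, who use kernel methods; here the other units confine the confounding to a finite-dimensional space, so no smoothing is needed. \citet{miao} and \citet{dkw} treat thresholds with IFE, homogeneous coefficients and $N\to\infty$. A rate of the form $S^2/n$ is known for dating a mean break in many series \citep{ws}; see \citet{reale} for sparse breaks. We also borrow indicator instruments from \citet{dl}, ridge regularization of non-unique proxy coefficients from \citet{ikm}, and cross-fitting with separate nuisance samples from \citet{nr}.

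Sections 2 to 4 present the model, the estimator and the assumptions. Section 5 gives the asymptotic theory and applies it to unit-specific thresholds. Section 6 turns to a common threshold, and Section 7 concludes. All proofs are in the appendix.

\section{The Threshold Model}

For $i=1,\dots,N$ and $t=1,\dots,T$, let
\begin{equation}\label{model}
y_{it}=\beta_i'x_{it}+\delta_i'x_{it}(\gamma_i^0)+\lambda_i'f_t+\varepsilon_{it},\qquad x_{it}=\Pi_i'f_t+\xi_{it}.
\end{equation}
Here $x_{it}\in\mathbb R^K$, its first coordinate $q_{it}$ is the threshold variable, and $x_{it}(\gamma)=x_{it}\I\{q_{it}\le\gamma\}$. The factors $f_t\in\mathbb R^m$ are unobserved. Coefficients and loadings are nonrandom, and $\theta_i=(\beta_i',\delta_i')'$.

We fix a set $\G$ of $n\ge1$ units that share a threshold $\gamma^0$. BKZ's fully heterogeneous model is the case $n=1$, and their semi-homogeneous model is the case where $\G$ contains nearly all units. Sums over $i$ run over $\G$. Define
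\[
S=T\sum_i\|\delta_i\|^2,\qquad r=\frac{S^2}{S+n}.
\]
Note that $r\to\infty$ if and only if $S/\sqrt n\to\infty$.

Units outside $\G$ serve as donors, and only their regressors are used. From two disjoint sets of donors, $\mathcal P$ and $\mathcal Z$, we form vectors of fixed dimension
\[
p_t=\Lambda'f_t+\eta_t,\qquad z_t=\Lambda_z'f_t+\eta^z_t .
\]
Each is a nonrandom linear combination of its donors' period-$t$ regressors, such as a stack or an average. Thus $\eta_t$ and $\eta_t^z$ are the corresponding combinations of the $\xi_{jt}$. The set $\mathcal Z$ may be empty. Observed factors, including a constant, may be appended to $p_t$ and $z_t$. We write $v\in(0,1]$ for the known order of the variance of $\eta_t$: $v=1$ for a fixed stack, and $v=1/|\mathcal P|$ for an average.

\section{Estimation}

Let $\Gamma$ be a compact interval of positive length containing $\gamma^0$, and let $\Gamma^+$ be a compact interval containing $\Gamma$ in its interior. The controls and the instruments are
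\[
s_{it}=(x_{it}',p_t')',\qquad H_{it}=\big(x_{it},\ z_t,\ \{x_{it}(a)\}_{a\in\Gamma^+}\big).
\]
We view $H_{it}$ as an element of a Hilbert space $\mathbb H$, with the $L^2(\Gamma^+)$ norm on its last component. Let $\mathbb E_B$ be the average over a block $B$ of periods, and put $\hat A_i(\gamma)=\mathbb E_B[H_{it}(s_{it}',x_{it}(\gamma)')]$ and $\hat a_i=\mathbb E_B[H_{it}y_{it}]$. The ridge estimator and its moment residual are
\begin{equation}\label{ridge}
\hat\vartheta_i(\gamma)=(\hat A_i^*\hat A_i+\mu I)^{-1}\hat A_i^*\hat a_i,\qquad \hat\nu_i(\gamma)=\hat a_i-\hat A_i\hat\vartheta_i(\gamma),\qquad \mu=(v/T)^{1/2},
\end{equation}
where $*$ denotes the adjoint. We partition $\hat\vartheta_i=(\hat b_i',\hat\delta_i')'$ conformably with $(s_{it},x_{it}(\gamma))$.

Split the sample into ten consecutive blocks $B_1,\dots,B_{10}$ whose lengths differ by at most one, and read indices modulo ten. Fold $j$ uses $B_j$ as its test block. Superscripts $(1),\dots,(4)$ refer to its training blocks $B_{j+2},B_{j+4},B_{j+6},B_{j+8}$. No two of these five blocks are adjacent.

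The first step is a pilot estimator. Fix a dense sequence $g_1,g_2,\dots$ in $\Gamma$. Let $\tilde\gamma=g_{\hat k}$, where $\hat k$ minimizes
\[
\hat Q(g_k)+k^3\sqrt n\quad\text{over }k\le T^{1/4},\qquad \hat Q(\gamma)=T\sum_i\langle\hat\nu_i^{(1)}(\gamma),\hat\nu_i^{(2)}(\gamma)\rangle .
\]
Multiplying residuals from two blocks removes the bias of order $n$ that a sum of squares would have.

In the second step, evaluate \eqref{ridge} at $\tilde\gamma$ on the other two training blocks. For $t\in B_j$, set
\[
\psi_{it}=\hat\delta_i^{(3)\prime}x_{it}\Big(y_{it}-\hat b_i^{(4)\prime}s_{it}-\tfrac12\hat\delta_i^{(4)\prime}x_{it}\Big),\qquad L_j(\gamma)=\sum_i\sum_{t\in B_j}\psi_{it}\I\{q_{it}\le\gamma\}.
\]
If the two estimates of $\delta_i$ were equal, $2\psi_{it}$ would be the fall in the squared residual from placing the observation in the lower regime. Our estimator $\hat\gamma$ is any maximizer of $L=\sum_jL_j$ over $\Gamma^+$. We write $\hat\gamma_{[1]}$ for a maximizer of $L_1$.

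For inference, let $k_{it}=\frac12T^{1/3}\I\{|q_{it}-\tilde\gamma|\le T^{-1/3}\}$ and
\[
\hat{\mathcal D}_j=\sum_i\sum_{t\in B_j}k_{it}\,\hat\delta_i^{(3)\prime}x_{it}x_{it}'\hat\delta_i^{(4)},\qquad \hat{\mathcal V}_j=\sum_i\sum_{t\in B_j}k_{it}\psi_{it}^2 .
\]
Define $LR_j(\gamma)=2\hat{\mathcal D}_j\hat{\mathcal V}_j^{-1}\{\max_{\Gamma^+}L_j-L_j(\gamma)\}$. Define $LR(\gamma)$ in the same way from $L$, $\sum_j\hat{\mathcal D}_j$ and $\sum_j\hat{\mathcal V}_j$.

\section{Assumptions}

All limits are taken as $T\to\infty$. The intervals $\Gamma,\Gamma^+$ and the dimensions of $x_{it},f_t,p_t,z_t$ are fixed, but everything else may vary with $T$. The positive constants $c,C,C_k$ do not depend on $T$ or on the unit, and $\|\cdot\|_k$ is the $L^k$ norm. For a random variable $X_t$, let $\m_i[X](a)$ be the density of $I\mapsto E[X_t\I\{q_{it}\in I\}]$. Put $D_i(a)=\m_i[x_ix_i'](a)$.

\begin{assumption}[Dependence and Moments]\label{A1}
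i) The processes $\{f_t\}$, $\{\xi_{jt}\}$ and $\{\varepsilon_{jt}\}$, $j\le N$, are mutually independent and strictly stationary, and $E\xi_{jt}=0$, $E\varepsilon_{jt}=0$. Their $\rho$- and $\beta$-mixing coefficients at lag $\ell$ are at most $Ce^{-c\ell}$.
ii) For every $k$, the $L^k$ norms of $f_t,\xi_{jt},\varepsilon_{jt},\eta^z_t$ are at most $C_k$, and $\|\eta_t\|_k\le C_k\sqrt v$.
iii) $\Var(\sum_ta_t\varepsilon_{it})\ge c\sum_ta_t^2$ for all finite real sequences $(a_t)$.
iv) The coefficients and the loadings, including $\Lambda$ and $\Lambda_z$, are bounded by $C$, and $n+|\mathcal P|+|\mathcal Z|\le T^C$.
\end{assumption}

\begin{assumption}[Threshold Variable]\label{A2}
For $i\in\G$ and intervals $I\subset\Gamma^+$:
i) $E[\|x_{it}\|^k\I\{q_{it}\in I\}\mid f_t]\le C_k(1+\|f_t\|)^k|I|$ for every $k\ge0$.
ii) The functions $\m_i[X]$, where $X$ is a monomial of degree at most four in $(x_{it},f_t)$, are equicontinuous on $\Gamma^+$, and $D_i(a)\ge cI_K$ there.
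iii) For each $\ell\ge1$, $P(q_{it}\in I,q_{i,t+\ell}\in I)=o(|I|)$ uniformly as $|I|\to0$.
\end{assumption}

\begin{assumption}[Span Condition]\label{A3}
For $i\in\G$, $\lambda_i=\Lambda\kappa_i$ with $\|\kappa_i\|\le C$. In addition, one of the following holds.
\begin{itemize}
\item[(a)] $n\le C$, $v=1$, and the nonzero singular values of $E[H_{it}s_{it}']$ are at least $c$.
\item[(b)] $v\le Cn^{-1/2}$, and the smallest eigenvalues of $\Lambda\Lambda'$, $\Lambda_z\Lambda_z'$ and $E[(x_{it}',f_t')'(x_{it}',f_t')]$ are at least $c$.
\end{itemize}
\end{assumption}

Assumptions \ref{A1} and \ref{A2} keep BKZ's independence structure. They ask for geometric mixing, moments of all orders and a nonsingular $D_i$ on $\Gamma^+$, where BKZ use linear processes, low-order moments and high-level identification conditions. The two sets of regularity conditions are therefore not nested. Assumption \ref{A1}(iv) limits only the number of units that are used, so it does not restrict $N$ when $n=1$.

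The singular value condition in Assumption \ref{A3}(a) is not a rank condition. It holds automatically if the law of $(x_{it},p_t,z_t)$ does not change with $T$. In that case, take $\mathcal Z$ empty and stack the regressors of at most $m$ donors in $p_t$. The only requirement on the loadings is then that
\begin{equation}\label{span}
\lambda_i\ \text{lies in the span of the columns of the }\Pi_j,\ j\ne i .
\end{equation}
This allows $m>K$, a zero average loading $\bar\Pi=N^{-1}\sum_j\Pi_j$, and $N=2$.

Case (b) covers BKZ's setting, in which $N\to\infty$ and $\bar\Pi\bar\Pi'\ge cI_m$. Draw $\mathcal P$ and $\mathcal Z$ at random, with sizes that diverge and are at least $\sqrt n$, and let $p_t,z_t$ be the two averages. Then $\Lambda$ and $\Lambda_z$ equal $\bar\Pi+o_p(1)$, and the results apply conditionally on the draw. The number of factors need not be known in either case.

\section{Asymptotic Theory}

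Let $b_i$ be the projection of $(\beta_i',\kappa_i')'$ onto the orthogonal complement of the kernel of $E[H_{it}s_{it}']$, and let
\[
u_{it}=y_{it}-b_i's_{it}-\delta_i'x_{it}(\gamma^0).
\]
Then $E[H_{it}u_{it}]=0$. Put $V_i=\m_i[x_ix_i'u_i^2](\gamma^0)$ and
\[
\mathcal D=T\sum_i\delta_i'D_i(\gamma^0)\delta_i,\qquad\mathcal V=T\sum_i\delta_i'V_i\delta_i .
\]
For a two-sided standard Brownian motion $\mathbb B$, let $\zeta=\arg\max_\tau\{\mathbb B(\tau)-|\tau|/2\}$ and $\Xi=\max_\tau\{2\mathbb B(\tau)-|\tau|\}$. \citet{hansen00} shows that $P(\Xi\le x)=(1-e^{-x/2})^2$.

\begin{theorem}\label{T1}
Under Assumptions \ref{A1}--\ref{A3}, if $S/\sqrt n\to\infty$, then
\[
\frac{S^2}{S+n}\,(\hat\gamma-\gamma^0)=O_p(1).
\]
\end{theorem}

\begin{theorem}\label{T2}
Suppose in addition that $\max_i\|\delta_i\|\to0$.

i) If $S/n\to\infty$, then $\mathcal D^2\mathcal V^{-1}(\hat\gamma-\gamma^0)\dto\zeta$ and $LR(\gamma^0)\dto\Xi$.

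ii) Whenever $S/\sqrt n\to\infty$, $\hat{\mathcal D}_1^2\hat{\mathcal V}_1^{-1}(\hat\gamma_{[1]}-\gamma^0)\dto\zeta$ and $LR_1(\gamma^0)\dto\Xi$. For each $x>0$, the set $\{\gamma\in\Gamma^+:LR_1(\gamma)\le x\}$ has diameter $O_p(1/r)$.
\end{theorem}

For the fully heterogeneous model, set $n=1$. Theorem \ref{T1} gives the rate $T\|\delta_i\|^2$ whenever this quantity diverges, including for fixed effects $\delta_i\neq0$. Together with Theorem \ref{T2}(i), it gives the conclusions of BKZ's Theorems 1, 2, 4 and 5 with no condition on the growth of $N$.

The size of the cross-section affects only the scale of the limit. In case (b), we may take $\kappa_i=\Lambda^+\lambda_i$, where $\Lambda^+$ is the pseudoinverse. Then $u_{it}=\varepsilon_{it}-\kappa_i'\eta_t$ and
\[
V_i=\{\Var(\varepsilon_{it})+\kappa_i'\Var(\eta_t)\kappa_i\}D_i(\gamma^0).
\]
If $v\to0$ at any rate, the scale is that of least squares with observed factors, which is also BKZ's scale. The same is true of the slopes.

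\begin{theorem}\label{T3}
Let Assumptions \ref{A1}--\ref{A3}(b) hold with $n=1$, $S\to\infty$, $v\to0$ and $\|\eta_t^z\|_2\to0$. Compute \eqref{ridge} at $\hat\gamma$ on the full sample, with $H_{it}$ replaced by $(x_{it}',z_t',x_{it}(\hat\gamma)')'$. The resulting estimator of $\theta_i$ differs by $o_p(T^{-1/2})$ from its least squares estimator in the regression of $y_{it}$ on $(x_{it},f_t,x_{it}(\gamma^0))$.
\end{theorem}

The next proposition shows that a new estimator is needed, and that the span condition cannot be deleted.

\begin{proposition}\label{P1}
Let $n=1$.

i) There is a design satisfying Assumptions \ref{A1}--\ref{A3}(a) and BKZ's rank condition for all $N\ge2$ in which the CCE threshold estimator is inconsistent whenever $T\delta^2\to\infty$ and $N\delta\to0$.

ii) There are two sequences of models with $S\to\infty$ and thresholds $2$ and $3$ that satisfy Assumptions \ref{A1}--\ref{A3}(a), except for $\lambda_i=\Lambda\kappa_i$, and whose data distributions have total variation distance tending to zero.
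\end{proposition}

\section{The Semi-Homogeneous Model}

Suppose that all $N$ units share the threshold, that $N\to\infty$ with $N\le T^C$, and that BKZ's rank condition holds. Draw two donor sets of size $\lceil\sqrt N+N/\log T\rceil$ at random and let $\G$ be the rest. Each unit is a donor with probability tending to zero. Hence $n/N\to1$, and $\G$ retains a fraction $1-o_p(1)$ of the total signal. If $N^{-1}\sum_i\|\delta_i\|^2\asymp T^{-2\alpha}$, then
\[
r\asymp\begin{cases}NT^{1-2\alpha},&0\le\alpha\le1/2,\\ NT^{2-4\alpha},&\alpha>1/2.\end{cases}
\]
For $0<\alpha<1/2$, Theorems \ref{T1} and \ref{T2}(i) give the threshold results of BKZ's Theorems 6 and 8 without $T^\alpha/\sqrt N\to0$ or $\sqrt T/N\to0$. For $\alpha\ge1/2$, the threshold of a typical unit cannot be estimated consistently from its own outcomes. Theorems \ref{T1} and \ref{T2}(ii) still apply as long as $r\to\infty$. No estimator does better, for any admissible law of the regressors.

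\begin{theorem}\label{T4}
Let Assumptions \ref{A1} and \ref{A2} hold with $\varepsilon_{it}$ i.i.d.\ $N(0,1)$, and let $0<S\le nT$. There is $c>0$ such that
\[
\liminf_{T\to\infty}\ \inf_{\check\gamma}\ \sup\ P\big(|\check\gamma-\gamma^0|\ge c\min\{1,1/r\}\big)\ge\tfrac13 .
\]
The supremum is over $\gamma^0\in\Gamma$ and effects $(\delta_i)_{i\in\G}$ with $\|\delta_i\|\le1$ and $T\sum_i\|\delta_i\|^2=S$. The estimator $\check\gamma$ may use the factors and all other parameters.
\end{theorem}

Theorem \ref{T1} holds along every admissible sequence of models, and hence uniformly. So $r$ is the minimax rate, and uniformly consistent estimation is possible if and only if $S/\sqrt n\to\infty$. Observing the factors would change neither conclusion. The least favourable effects have unknown signs, and the loss when $S<n$ is the cost of learning them.

Our last result concerns the mean group estimator.

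\begin{theorem}\label{T5}
Let Assumptions \ref{A1}--\ref{A3}(b) hold with $S/n\to\infty$ and $n^2v=o(S)$. Compute $\hat\gamma$ from the first third of the sample and project it onto $\Gamma$. Let $\hat\theta_i$ be the estimator of $\theta_i$ given by \eqref{ridge} at this value on the last third. Then, with $\bar\delta^2=S/(nT)$,
\[
\frac1n\sum_i(\hat\theta_i-\theta_i)=o_p(\bar\delta/\sqrt n).
\]
\end{theorem}

To compare with BKZ, let $\delta_i=T^{-\alpha}C_{0,i}$ with $0<\alpha<1/2$. Let the pairs $(\beta_i,C_{0,i})$ be bounded, i.i.d.\ and independent of the shocks, with $E\|C_{0,i}\|^2>0$. The donor sets above give $n^2v\le n\log T=o_p(S)$. Conditioning on the coefficients and applying the central limit theorem to their average gives
\[
\diag\big(\sqrt NI_K,\ \sqrt NT^\alpha I_K\big)\Big(\frac1n\sum_i\hat\theta_i-E\theta_i\Big)\dto N\big(0,\Var(\beta_i,C_{0,i})\big).
\]
This is the limit in BKZ's Theorem 7(i), now without $T^\alpha/\sqrt N\to0$.

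\section{Conclusion}

A large cross-section is not needed to estimate a threshold in the presence of IFE. One suitable donor can be enough for the optimal rate and for pivotal inference. When many heterogeneous units share the threshold, the best attainable rate is $S^2/(S+n)$.

Some questions remain open. We pool at most polynomially many units, and our limit laws require shrinking effects. When $S/n$ is bounded, the confidence set uses one test block, so its length is optimal in order only. The block scheme was chosen to keep the proofs short, and we have not studied its finite-sample performance.

\appendix
\section{Proofs}

We use two published facts. First, for independent processes, the $\rho$-mixing coefficient of the joint process is the largest of the individual ones, and its $\beta$-mixing coefficient is at most their sum \citep[Section 5]{bradley}. Second, a centred geometrically $\rho$-mixing sequence satisfies
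\begin{equation}\label{shao}
\Big\|\sum_{t\le T}X_t\Big\|_k\le C_k\sqrt T\max_t\|X_t\|_k,\qquad k\ge2
\end{equation}
\citep[Theorem 1.1]{shao}. By Minkowski's inequality, \eqref{shao} also yields the rate $\sqrt T$ for the $\mathbb H$-valued sums below.

We write $X=O_*(a)$ if $\|X\|_k\le C_ka$ for every $k$, uniformly in $i$ and $\gamma$. The \emph{design} is the collection of all $f_t$ and $\xi_{jt}$. Let $U_t=(1+\|f_t\|+\|\eta_t\|)^2$. Note that $u_{it}-\varepsilon_{it}$ is linear in $(x_{it},f_t,\eta_t)$ with bounded coefficients. Hence the functions $\m_i[x_ix_i'u_i^2]$ are equicontinuous, and $cI_K\le V_i\le CI_K$.

\subsection{Two empirical process lemmas}

The first lemma uses chaining with level-dependent truncation, in the manner of \citet{oss}.

\begin{lemma}\label{L1}
Let the finite sequences $\{(\psi_{it},q_{it})\}_t$ be independent over $i$ and geometrically $\rho$-mixing, not necessarily stationary.

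i) Centred functions $X_{it}$ of $(\psi_{it},q_{it})$ satisfy $E(\sum X_{it})^4\le C\{(\sum EX_{it}^2)^2+\sum EX_{it}^4\}$.

ii) Suppose $E|\psi_{it}|^k\I\{q_{it}\in I\}\le w_{it}^k|I|$ for $k=1,2,4$ and all intervals $I\subset[a,a+h]$. Let $W=\sum w_{it}^2$, and let $\mathbb G(\gamma)$ be the centred version of $\sum\psi_{it}\I\{a<q_{it}\le\gamma\}$. Let $\pi_j$ round down to the grid $a+h2^{-j}\mathbb Z$, and put $\varpi_j=2^{-j/2}\sqrt{Wh}$. Then, for $J\ge0$,
\[
E\sup_{a\le\gamma<a+h}|\mathbb G(\gamma)-\mathbb G(\pi_J\gamma)|\le C2^{-J/4}\sqrt{Wh}+2h\sum w_{it}\I\{w_{it}>\varpi_J\}.
\]
In particular, taking $J=0$, $E\sup|\mathbb G|\le C\sqrt{Wh}$.
\end{lemma}

\begin{proof}
i) By independence it suffices to treat one unit. Interpolating between $L^2$ and $(L^\infty,L^1)$ gives $|\mathrm{Cov}(X,Y)|\le C\rho(\ell)^{1/2}\|X\|_4\|Y\|_{4/3}$ for variables separated by $\ell$ periods. Split a product $X_{t_1}X_{t_2}X_{t_3}X_{t_4}$, $t_1\le\dots\le t_4$, at its largest gap $\ell$. Its mean is at most
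\[
|EX_{t_1}X_{t_2}|\,|EX_{t_3}X_{t_4}|+C\rho(\ell)^{1/2}\sum_{k\le4}EX_{t_k}^4
\]
in absolute value. The first terms sum to at most $C(\sum EX_t^2)^2$. Each index belongs to $O((\ell+1)^2)$ quadruples with largest gap $\ell$, so the second terms sum to at most $C\sum EX_t^4$.

ii) Terms with $w_{it}>\varpi_J$ contribute at most the last expression in the bound. For a term with $\varpi_{k+1}<w_{it}\le\varpi_k$, $k\ge J$, split $(\pi_J\gamma,\gamma]$ into the intervals $(\pi_{j-1}\gamma,\pi_j\gamma]$, $J<j\le k$, and $(\pi_k\gamma,\gamma]$.

The pieces at level $j$ form a centred sum over one cell of length $h2^{-j}$, and involve the terms with $w_{it}\le\varpi_j$. By (i), this sum has fourth moment at most
\[
C\{(Wh2^{-j})^2+\varpi_j^2Wh2^{-j}\}=2C(Wh)^24^{-j}.
\]
Its maximum over the $2^j$ cells therefore has mean at most $C2^{-j/4}\sqrt{Wh}$.

The last pieces of class $k$ are bounded by the sum of $|\psi_{it}|\I\{q_{it}\in\text{cell}\}$ plus its mean. The centred version of that sum obeys the bound just given, with $j=k$. Its mean is at most $h2^{-k}W/\varpi_{k+1}\le C2^{-k/2}\sqrt{Wh}$. Summing over $j$ and $k$ proves the inequality. For $J=0$, its last term is at most $2hW/\varpi_0=2\sqrt{Wh}$.
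\end{proof}

\begin{lemma}\label{L2}
Let $c_i\in\mathbb R^K$ be nonrandom, and let $B$ be a block with $|B|\ge cT$. Put $W=T\sum_i\|c_i\|^2$, and suppose that $h\to0$ and $T\sum_i\|c_i\|^4=o(W^2h)$. Let $\mathbb G(\gamma)$ be the sum over $i\in\G$ and $t\in B$ of
\[
c_i'x_{it}u_{it}\big(\I\{q_{it}\le\gamma\}-\I\{q_{it}\le\gamma^0\}\big),
\]
each term centred at its mean given $(f_t,\eta_t)$. Then $\mathbb G(\gamma^0+\tau h)/(h|B|\sum_ic_i'V_ic_i)^{1/2}$ converges weakly to $\mathbb B(\tau)$, uniformly on compact sets.
\end{lemma}

\begin{proof}
Given the path of $(f_t,\eta_t)$, Lemma \ref{L1} applies with $w_{it}=C\|c_i\|U_t$. Here $\sum w_{it}^2$ is of exact order $W$ in probability, and $\sum w_{it}^4=o_p(W^2h)$. For fixed $J$, the last term in Lemma \ref{L1}(ii) is at most $2h\sum w_{it}^4/\varpi_J^3=o_p(\sqrt{Wh})$. This gives asymptotic equicontinuity.

A linear combination of values of the process has the form $\sum_tY_t$ with $Y_t=\sum_iY_{it}$. Here $Y_{it}$ is the centred version of $c_i'x_{it}u_{it}\phi((q_{it}-\gamma^0)/h)$, and $\phi$ is a step function with compact support. By conditional independence, different units are uncorrelated at all lags. The conditional mean that was subtracted has second moment $O(\|c_i\|^2h^2)$, so
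\[
EY_{it}^2=h\,c_i'V_ic_i\int\phi^2+o(h\|c_i\|^2).
\]
At each lag $\ell\ge1$, H\"older's inequality and Assumption \ref{A2}(iii) show that the autocovariance of $Y_{it}$ is $o(h\|c_i\|^2)$. It is also at most $C\rho(\ell)h\|c_i\|^2$. By dominated convergence, the limiting variance is that of $\int\phi\,d\mathbb B$. Conditional independence also gives
\[
TEY_t^4\le CT\Big\{h\sum_i\|c_i\|^4+\Big(h\sum_i\|c_i\|^2\Big)^2\Big\}=o(W^2h^2).
\]

Divide $B$ into runs of length $\lfloor T^{3/4}\rfloor$, separated by gaps of length $\lfloor T^{1/2}\rfloor$. The gaps and the incomplete last run have variance $o(Wh)$. Treating the runs as independent changes the characteristic function by $O(T^{1/4}\rho(\lfloor T^{1/2}\rfloor))\to0$. By Lemma \ref{L1}(i), the fourth moments of the run sums add up to $o(W^2h^2)$. Lyapunov's theorem completes the proof.
\end{proof}

\subsection{The block estimator}

Let $\mathcal N_i$ be the kernel of $E[H_{it}s_{it}']$, and let $A_i(\gamma)=E\hat A_i(\gamma)$. We say that a linear map has \emph{gap} $c$ if its nonzero singular values are at least $c$.

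\begin{lemma}\label{L3}
For $\gamma\in\Gamma$, $A_i(\gamma)$ has kernel $\mathcal N_i\times\{0\}$ and gap $c$. For each $\epsilon>0$ there is $c_\epsilon>0$ such that, if $|\gamma-\gamma^0|\ge\epsilon$, then
\[
\big\|E[H_{it}\{b's_{it}+d'x_{it}(\gamma)+d_0'x_{it}(\gamma^0)\}]\big\|\ge c_\epsilon\|d_0\|\quad\text{for all }b,d,d_0 .
\]
\end{lemma}

\begin{proof}
The map $E[H_{it}s_{it}']$ has gap $c$. In case (a) this is assumed. In case (b), the map equals $E[H_{it}(x_{it}',f_t')]\diag(I,\Lambda)$. The $(x,z)$ rows of the first factor are $\diag(I,\Lambda_z')E[(x_{it}',f_t')'(x_{it}',f_t')]$, whose smallest singular value is at least $c$. In that case $\mathcal N_i=\{0\}\times\ker\Lambda$.

Let $\Upsilon$ denote the norm in the statement. We may take $b\perp\mathcal N_i$, and then $\|b\|\le C(\Upsilon+\|d\|+\|d_0\|)$. The last component of the expectation is a function $\Phi$ with $\|\Phi\|_{L^2}\le\Upsilon$ and derivative
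\[
\dot\Phi(a)=\m_i[x_is_i'](a)b+D_i(a)\big(d\,\I\{a\le\gamma\}+d_0\I\{a\le\gamma^0\}\big).
\]
Since $\eta_t$ is centred and independent of $x_{it}$, the functions $\m_i[x_is_i']$ are equicontinuous.

Take an odd $C^1$ function $\varphi$, supported on $[-1,1]$, with $\int_{-1}^0\varphi=1$. For small $e<\epsilon$,
\[
e^{-1}\int\varphi\Big(\frac{a-\gamma^0}{e}\Big)\dot\Phi(a)\,da=D_i(\gamma^0)d_0+o(1)(\|b\|+\|d\|+\|d_0\|),
\]
where $o(1)\to0$ uniformly as $e\to0$. Integrating by parts bounds the left side by $Ce^{-3/2}\Upsilon$. The same argument at $\gamma$ bounds $D_i(\gamma)d$. Choosing $e$ small gives $\|b\|+\|d\|+\|d_0\|\le C_\epsilon\Upsilon$. If $d_0=0$, no separation is needed, and this proves the first claim.
\end{proof}

\begin{lemma}\label{L4}
Let $A$ have gap $c$, and let $P$ be the projection onto its range. For $\hat A=A+\mathsf E$ and $0<\mu\le1$, put $R=(\hat A^*\hat A+\mu I)^{-1}\hat A^*$ and $M=I-\hat AR$. Then:

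i) $\|R\|\le C(1+\|\mathsf E\|/\mu)$;

ii) $\|(I-R\hat A)\vartheta\|\le C(\mu+\|\mathsf E\|)\|\vartheta\|$ for $\vartheta\perp\ker A$;

iii) $\|M\|\le1$, $M\hat A=\mu R^*$, and $\|M-(I-P)\|\le C(1+\|R\|)(\mu+\|\mathsf E\|)$.
\end{lemma}

\begin{proof}
The singular values of $R$ are $\sigma/(\sigma^2+\mu)$, where $\sigma$ runs over those of $\hat A$. If $\|\mathsf E\|\le c/2$, each $\sigma$ is at least $c/2$ or at most $\|\mathsf E\|$. Otherwise $\|R\|\le1/(2\sqrt\mu)\le\|\mathsf E\|/(c\mu)$. This proves (i).

For (ii), write $\vartheta=A^*w$ with $\|w\|\le\|\vartheta\|/c$. Then
$(I-R\hat A)\vartheta=\mu Rw-\mu(\hat A^*\hat A+\mu I)^{-1}\mathsf E^*w$, and (i) applies.

The first two claims in (iii) follow from the singular value decomposition of $\hat A$. The third follows from $MA=\mu R^*-M\mathsf E$ and $(I-M)(I-P)=R^*\mathsf E^*(I-P)$.
\end{proof}

Fix $\gamma\in\Gamma$ and a block $B$ with $|B|\ge cT$. Let $R_i,M_i$ be the operators of Lemma \ref{L4} for $\hat A_i(\gamma)$. We claim that
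\begin{equation}\label{Rb}
R_i=O_*(1),\qquad(I-R_i\hat A_i)\vartheta=O_*(\mu\|\vartheta\|)\quad\text{for }\vartheta\perp\mathcal N_i\times\{0\}.
\end{equation}
In case (a), this is Lemma \ref{L4} with $A=A_i(\gamma)$, because $\hat A_i-A_i=O_*(T^{-1/2})$ and $\mu=T^{-1/2}$.

In case (b), let $\hat A_i^f=\mathbb E_B[H_{it}(x_{it}',f_t',x_{it}(\gamma)')]$ and $\mathcal L=\diag(I,\Lambda,I)$. Lemma \ref{L3}, with $f_t$ in place of $p_t$, shows that $E\hat A_i^f$ is injective with gap $c$. Consider the event that $\|\hat A_i^f-E\hat A_i^f\|\le c/2$ for all $i\in\G$ and all of the at most $T$ values of $\gamma$ used with the block. It depends only on the design. By \eqref{shao}, $n\le T^C$ and a union bound, its probability tends to one. All bounds below are understood after multiplication by its indicator. On this event, $\hat A_i^f\mathcal L$ has kernel $\mathcal N_i\times\{0\}$ and a gap bounded away from zero. Also $\hat A_i-\hat A_i^f\mathcal L=\mathbb E_B[H_{it}(0,\eta_t',0)]=O_*(\mu)$. Lemma \ref{L4} again gives \eqref{Rb}.

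With $\vartheta_i=(b_i',\delta_i')'$, we have $\hat a_i=\hat A_i\vartheta_i+e_i+\tilde e_i+d_i$, where
\begin{align*}
e_i&=\mathbb E_B[H_{it}\varepsilon_{it}]=O_*(T^{-1/2}),\qquad \tilde e_i=\mathbb E_B[H_{it}(u_{it}-\varepsilon_{it})]=O_*(\mu),\\
d_i&=\mathbb E_B[H_{it}\{x_{it}(\gamma^0)-x_{it}(\gamma)\}']\delta_i=Ed_i+O_*(\|\delta_i\|T^{-1/2}).
\end{align*}
The bound on $\tilde e_i$ uses $E[H_{it}u_{it}]=0$ and, in case (b), $u_{it}-\varepsilon_{it}=-\kappa_i'\eta_t$. Also $\|Ed_i\|\le C\|\delta_i\||\gamma-\gamma^0|$. Let $\nu_i(\gamma)$ be the component of $Ed_i$ orthogonal to the range of $A_i(\gamma)$. From \eqref{Rb}, and from Lemma \ref{L4}(iii) with $A=A_i(\gamma)$,
\begin{align}
\hat\vartheta_i(\gamma)-\vartheta_i&=\omega_i+\varrho_i,&\omega_i&=R_ie_i,&\varrho_i&=O_*\big(\mu+\|\delta_i\|(|\gamma-\gamma^0|+T^{-1/2})\big),\label{e1}\\
\hat\nu_i(\gamma)-\nu_i(\gamma)&=\omega_i^\circ+\varrho_i^\circ,&\omega_i^\circ&=M_ie_i,&\varrho_i^\circ&=O_*\big(\mu+\|\delta_i\|T^{-1/2}\big).\label{e2}
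\end{align}
The terms $\omega_i,\omega_i^\circ$ are $O_*(T^{-1/2})$. Given the design, they are centred and independent over $i$, while $\varrho_i,\varrho_i^\circ$ are fixed. Finally, $\mu\le CT^{-1/2}n^{-1/4}$ in both cases. When $S\ge\sqrt n$, this yields
\begin{equation}\label{ord}
T\mu\sum_i\|\delta_i\|+Tn\mu^2+\sqrt{S+n}\le CS^{1/2}n^{1/4}\le CSr^{-1/4}.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

Fix a fold, and write $B=B_j$. The joint law of its five blocks is within total variation distance $CT^Ce^{-cT}$ of the product of their laws. We may therefore treat the blocks as independent when proving statements about this fold.

\emph{Step 1: the pilot is consistent.} Let $Q(\gamma)=T\sum_i\|\nu_i(\gamma)\|^2$. Then $Q(\gamma)\le CS|\gamma-\gamma^0|^2$. By Lemma \ref{L3}, $Q(\gamma)\ge c_\epsilon^2S$ when $|\gamma-\gamma^0|\ge\epsilon$.

Insert \eqref{e2} into $\hat Q$. Given the design, the terms containing an $\omega^\circ$ are centred and independent over $i$. Those of unit $i$ are $O_*(\sqrt T\|\delta_i\|+1)$, so their sum has $L^2$ norm $O(\sqrt{S+n})$. Bounding the other terms by the triangle inequality and using \eqref{ord} gives
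\[
\|\hat Q(\gamma)-Q(\gamma)\|_2\le C(S^{1/2}n^{1/4}+ST^{-1/2}).
\]
Sum the squared errors at the points $g_k$ with weights $k^{-2}$. This shows that, for some $Z=O_p(1)$ and all $k\le T^{1/4}$,
\[
|\hat Q(g_k)-Q(g_k)|\le kZ(S^{1/2}n^{1/4}+ST^{-1/2})\le k^3\sqrt n+Z^{3/2}S(S/\sqrt n)^{-1/4}+ZST^{-1/4}.
\]
The last step uses $ab\le a^3+b^{3/2}$. By the definition of $\hat k$, $Q(\tilde\gamma)\le Q(g_k)+2k^3\sqrt n+o_p(S)$ for every such $k$. A fixed finite set of the $g_k$ approximates every point of $\Gamma$ to any given accuracy, and $\sqrt n=o(S)$. Hence $Q(\tilde\gamma)=o_p(S)$ and $\tilde\gamma-\gamma^0=o_p(1)$.

\emph{Step 2: the drift.} Condition on training blocks (1) and (2), so that \eqref{e1} applies at $\tilde\gamma$. Put $c_i=\hat\delta_i^{(3)}$, $\Delta_i=\hat\vartheta_i^{(4)}-\vartheta_i$ and $\tilde s_{it}=(s_{it}',x_{it}'/2)'$. Both $c_i$ and $\Delta_i$ are $O_*(\|\delta_i\|+T^{-1/2})$, and
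\begin{equation}\label{psi}
\psi_{it}=c_i'x_{it}\big\{\tfrac12\sgn(\gamma^0-q_{it})\delta_i'x_{it}+u_{it}-\tilde s_{it}'\Delta_i\big\}.
\end{equation}
Let $\mathcal C$ be generated by the training data and by $(f_t,\eta_t)_{t\in B}$. Write
\[
L_j(\gamma)-L_j(\gamma^0)=\int_{\gamma^0}^\gamma\Psi(a)\,da+\mathbb G_j(\gamma),
\]
where the integral is the mean given $\mathcal C$. Let $\bar\m_i[X]$ be the average over $t\in B$ of the version of $\m_i[X]$ that conditions on $(f_t,\eta_t)$. Then
\[
\Psi(a)=|B|\sum_ic_i'\big\{\tfrac12\sgn(\gamma^0-a)\bar\m_i[x_ix_i']\delta_i+\bar\m_i[x_iu_i]-\bar\m_i[x_i\tilde s_i']\Delta_i\big\}.
\]
The three averages are bounded by $C\mathbb E_BU_t=O_*(1)$, uniformly in $a$. For almost every $a$, \eqref{shao} gives
\[
\bar\m_i[x_ix_i'](a)-D_i(a)=O_*(T^{-1/2}),\qquad\bar\m_i[x_iu_i](a)=O_*(\mu).
\]
The second bound holds because $E[H_{it}u_{it}]=0$ implies $\m_i[x_iu_i]=0$ on $\Gamma^+$. In case (b) it also uses that each summand is linear in $\eta_t$.

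Substitute \eqref{e1} for $c_i$ and $\Delta_i$, and subtract the main term $\frac12\sgn(\gamma^0-a)|B|\sum_i\delta_i'D_i(a)\delta_i$. Four kinds of terms remain.
\begin{enumerate}
\item Terms containing an $\omega$. As in Step 1, their sum has $L^2$ norm $O(\sqrt{S+n})$.
\item Terms containing $\bar\m_i[x_iu_i]$ and no $\omega$. Their sum is $O_*(T\mu\sum_i\|\delta_i\|+Tn\mu^2)$.
\item The term in $\delta_i'(\bar\m_i[x_ix_i']-D_i)\delta_i$. Its sum is $O_*(ST^{-1/2})$.
\item The rest. Uniformly in $a$, their sum is at most
\[
CT\,\mathbb E_BU_t\sum_i(\|\delta_i\|+\|\varrho_i^{(3)}\|)(\|\varrho_i^{(3)}\|+\|\varrho_i^{(4)}\|).
\]
This is $o_p(S)$, by \eqref{e1}, \eqref{ord} and Step 1.
\end{enumerate}
Let $\Psi_0$ be the sum of the first three kinds, set to zero outside $\Gamma^+$. By \eqref{ord}, $\|\Psi_0(a)\|_2\le CS(r^{-1/4}+T^{-1/2})$. Therefore
\[
E\sup_\gamma\frac{|\int_{\gamma^0}^\gamma\Psi_0|}{|\gamma-\gamma^0|+1/r}\le2\sum_{0\le k\le C\log r}\frac r{2^k}\int_{|a-\gamma^0|\le2^k/r}E|\Psi_0(a)|\,da\le CS(r^{-1/4}+T^{-1/2})\log r .
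\]
This is $o(S)$, because $r\to\infty$ and $r\le S\le CnT$ is at most polynomial in $T$. Thus, uniformly on $\Gamma^+$,
\begin{equation}\label{drift}
L_j(\gamma)-L_j(\gamma^0)=-\frac{|B|}2\Big|\int_{\gamma^0}^\gamma\sum_i\delta_i'D_i(a)\delta_i\,da\Big|+\mathbb G_j(\gamma)+o_p(S)\Big(|\gamma-\gamma^0|+\frac1r\Big).
\end{equation}

\emph{Step 3: the fluctuations.} Given $\mathcal C$, Lemma \ref{L1} applies with $w_{it}=C\|c_i\|(1+\|\Delta_i\|)U_t$, for which $W=O_p(S+n)$. Apply it on the windows $|\gamma-\gamma^0|\le2^{k+1}M/r$, $k\ge0$, and sum over $k$. This gives
\[
E\Big[\sup_{|\gamma-\gamma^0|\ge M/r}\frac{|\mathbb G_j(\gamma)|}{S|\gamma-\gamma^0|}\,\Big|\,\mathcal C\Big]\le C\Big(\frac{Wr}{S^2M}\Big)^{1/2}=M^{-1/2}O_p(1).
\]
Since $D_i\ge cI_K$, it follows that, with probability arbitrarily close to one for large $M$ and $T$,
\begin{equation}\label{cusp}
L_j(\gamma)-L_j(\gamma^0)\le-cS|\gamma-\gamma^0|\quad\text{whenever }|\gamma-\gamma^0|\ge M/r .
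\end{equation}
Summing over the ten folds proves the theorem. The same rate holds for $\hat\gamma_{[1]}$. \qed

\subsection{Proof of Theorem \ref{T2}}

Keep the notation of the last proof. Put $\mathcal D_j=|B|\sum_i\delta_i'D_i(\gamma^0)\delta_i\asymp S$ and $\mathcal V_j=|B|\sum_ic_i'V_ic_i$.

\emph{Step 1: $\mathcal V_j$ has exact order $S+n$ in probability.} It suffices to study $T\sum_i\|c_i\|^2$. In this step, $\omega_i$ and $\varrho_i$ denote the $\delta$ coordinates in \eqref{e1} for block (3). Given the design, $T\sum_i\|c_i\|^2$ has mean
\[
T\sum_i\|\delta_i+\varrho_i\|^2+T\sum_iE[\|\omega_i\|^2\mid\text{design}],
\]
and it differs from this mean by $O_p(\sqrt{S+n})$. The first term is $S(1+o_p(1))$, and the second is $O_p(n)$.

For a lower bound on the second term, write $\omega_i=\sum_tl_{it}\varepsilon_{it}$ with design-measurable weights $l_{it}$. The matrix $\sum_tl_{it}x_{it}(\tilde\gamma)'$ is the $(\delta,\delta)$ block of $R_i\hat A_i$, and equals $I_K+O_*(\mu)$ by \eqref{Rb}. By the Cauchy--Schwarz inequality, $\sum_t\|l_{it}\|^2\ge c/T$ with probability tending to one, uniformly in $i$. By Markov's inequality, this holds for at least half the units with probability tending to one. Assumption \ref{A1}(iii) then bounds the second term below by $cn$.

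\emph{Step 2: the local process.} By \eqref{psi}, Lemma \ref{L1} applies to $\psi_{it}-c_i'x_{it}u_{it}$ with weights $C\|c_i\|(\|\delta_i\|+\|\Delta_i\|)U_t$. Their sum of squares is
\begin{equation}\label{rem}
O_p\big(S\max_i\|\delta_i\|^2+n/T\big)=o_p(S+n).
\end{equation}
Note that $\sqrt{(S+n)/r}=S/r$. So, for $|\gamma-\gamma^0|\le M/r$, replacing $\psi_{it}$ by $c_i'x_{it}u_{it}$ changes $\mathbb G_j$ by $o_p(S/r)$.

Let $h=\mathcal V_j/\mathcal D_j^2$, which has exact order $1/r$. Then $\mathcal D_jh=\sqrt{\mathcal V_jh}=\mathcal V_j/\mathcal D_j$, which has exact order $S/r$. The sum $T\sum_i\|c_i\|^4$ obeys the bound \eqref{rem}, and $(S+n)^2/r\ge S+n$. Thus the conditions of Lemma \ref{L2} hold in probability, given the training data. Apply that lemma along almost surely convergent subsequences, and use \eqref{drift}. We obtain, uniformly on compact sets,
\begin{equation}\label{loc}
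\mathcal D_j\mathcal V_j^{-1}\{L_j(\gamma^0+\tau h)-L_j(\gamma^0)\}\Rightarrow\mathbb B(\tau)-|\tau|/2 .
\end{equation}

\emph{Step 3: the scale estimators.} Let $\check D_i=\mathbb E_B[k_{it}x_{it}x_{it}']$ and $\check V_i=\mathbb E_B[k_{it}x_{it}x_{it}'u_{it}^2]$. Given $\tilde\gamma$, their variances are $O(T^{-2/3})$. By equicontinuity, their conditional $L^2$ distances from $D_i(\gamma^0)$ and $V_i$ are $o_p(1)$, uniformly in $i$.

Insert \eqref{e1} into $\hat{\mathcal D}_j=|B|\sum_i\hat\delta_i^{(3)\prime}\check D_i\hat\delta_i^{(4)}$. As before, the terms containing an $\omega$ sum to $O_p(\sqrt{S+n})$, and the other terms containing a $\varrho$ sum to $o_p(S)$. Hence $\hat{\mathcal D}_j=\mathcal D_j+o_p(S)$.

Next, $|B|\sum_ic_i'\check V_ic_i=\mathcal V_j+o_p(S+n)$, since the test block is independent of the $c_i$. Also $\sum k_{it}(\psi_{it}-c_i'x_{it}u_{it})^2=o_p(S+n)$ by \eqref{rem}. The Cauchy--Schwarz inequality gives $\hat{\mathcal V}_j=\mathcal V_j+o_p(S+n)$.

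\emph{Step 4: conclusion.} The maximizer in \eqref{loc} is tight by \eqref{cusp}. The argmax theorem \citep[Theorem 2.7]{kp}, continuous mapping and Step 3 give both limits in (ii). If $LR_1(\gamma)\le x$, then
\[
L_1(\gamma)-L_1(\gamma^0)\ge-x\hat{\mathcal V}_1/(2\hat{\mathcal D}_1)=-O_p(S/r).
\]
So \eqref{cusp} gives the bound on the diameter.

For (i), $n=o(S)$ and \eqref{e1} imply $T\sum_i\|c_i-\delta_i\|^2=o_p(S)$. By Lemma \ref{L1}, $c_i$ may then be replaced by $\delta_i$ in each $\mathbb G_j$ at a cost of $o_p(1)$ on the local window. Also $\sum_j\mathcal V_j=\mathcal V+o_p(S)$ and $\sum_j\mathcal D_j=\mathcal D$. The leading term of $\sum_j\mathbb G_j$ is now the process of Lemma \ref{L2}, with $c_i=\delta_i$ and $B=\{1,\dots,T\}$. Hence \eqref{loc} holds for $L,\mathcal D,\mathcal V$, and the same argument applies. \qed

\subsection{Proof of Theorem \ref{T3}}

Drop the index $i$, and let $B$ be the full sample. Put $G_t=(x_t',f_t',x_t(\gamma^0)')'$, $\Sigma=EG_tG_t'$ and $\mathcal L_z=\diag(I,\Lambda_z,I)$. Lemma \ref{L3}, with $f_t$ in place of $p_t$, implies $\Sigma\ge cI$. The least squares error is $o=(\mathbb E_BG_tG_t')^{-1}\mathbb E_B[G_t\varepsilon_t]=O_p(T^{-1/2})$.

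We have $\hat\gamma-\gamma^0=O_p(1/S)$. Apply Markov's inequality and Lemma \ref{L1} on windows of that length. With the new instruments, this gives
\begin{gather*}
\hat A^f=\mathcal L_z'\Sigma+o_p(1),\qquad\mathbb E_B[H_t\eta_t']=O_p(\mu),\qquad d=O_p(\|\delta\|/S)=o_p(T^{-1/2}),\\
\mathbb E_B[H_t\varepsilon_t]=\mathcal L_z'\mathbb E_B[G_t\varepsilon_t]+o_p(T^{-1/2})=\hat A^fo+o_p(T^{-1/2}).
\end{gather*}
Since $\mu=o(T^{-1/2})$ and $\mathcal L\mathcal L^+=I$, it follows that $\hat a=\hat A(\vartheta+\mathcal L^+o)+o_p(T^{-1/2})$. The vector $\vartheta+\mathcal L^+o$ is orthogonal to $\ker\mathcal L$. Lemma \ref{L4}, with $A=\hat A^f\mathcal L$, gives $\hat\vartheta=\vartheta+\mathcal L^+o+o_p(T^{-1/2})$. The $\theta$ coordinates of $\mathcal L^+o$ are those of $o$. \qed

\subsection{Proof of Proposition \ref{P1}}

In both parts $K=1$, $\G=\{1\}$, $p_t=x_{2t}$, $\mathcal Z$ is empty, $\beta_1=0$, $\Gamma=[1,4]$ and $\Gamma^+=[1/2,5]$. All variables are i.i.d.\ over time, and the $\xi_{jt}$ and $\varepsilon_{jt}$ are standard normal. Let $\phi$ and $\Phi$ be the standard normal density and distribution function.

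i) Let $m=1$ and $\Pi_j=\lambda_1=1$. Let $f_t$ equal $-1/2$ or $2$ with probabilities $4/5$ and $1/5$, so that it has mean zero and variance one. The CCE estimator maximizes
\[
\{x_1(\gamma)'\mathsf My_1\}^2/x_1(\gamma)'\mathsf Mx_1(\gamma),
\]
where $\mathsf M$ projects off $x_1$ and the cross-section average $\bar x$. The population residual of $f_t$ on $(x_{1t},\bar x_t)$ is $(f_t-\sum_j\xi_{jt})/(N+1)$. The second moment matrix of $(x_{1t},\bar x_t)$ is uniformly nonsingular for $N\ge2$. By Lemma \ref{L1}, uniformly on $\Gamma$,
\[
T^{-1}x_1(\gamma)'\mathsf My_1=\frac{F(\gamma)}{N+1}+O_p(T^{-1/2}+|\delta|),
\]
where
\[
F(\gamma)=E[(f_t^2-\xi_{1t}^2)\I\{x_{1t}\le\gamma\}]=E[(f_t^2-1)\Phi(\gamma-f_t)+(\gamma-f_t)\phi(\gamma-f_t)].
\]
The remainder is $o_p(1/N)$ under the stated conditions. The denominator divided by $T$ is bounded, and bounded away from zero, with probability tending to one. Indeed, its population version is at least the residual variance of $x_{1t}(\gamma)$ on $(x_{1t},f_t)$, which is continuous and positive.

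Direct evaluation gives $F(1)\approx-0.358$ and $F(4)\approx0.008$. Choose $\gamma^0\in(1,4)$ with $F(\gamma^0)=0$. With probability tending to one, the criterion is larger at $\gamma=1$ than anywhere in a fixed neighbourhood of $\gamma^0$.

ii) Let $x_{1t}=f_{1t}+\xi_{1t}$ with $f_{1t}\sim N(0,1)$, and let all other units have zero loadings. The functions $E[g(f_{1t})\mid x_{1t}]$, with $g$ bounded, are dense in the $L^2$ space of $x_{1t}$. This is because any $\chi(x_{1t})$ orthogonal to all of them has $E[\chi(x_{1t})\mid f_{1t}]=0$, and so vanishes by completeness of the normal location family.

Fix $S$, and put $\delta=\sqrt{S/T}$. Choose a bounded $g$ such that $Y=g(f_{1t})-x_{1t}\I\{2<x_{1t}\le3\}$ satisfies $E(E[Y\mid x_{1t}])^2\le S^{-2}$. Let the second factor be $g(f_{1t})/\sup|g|$. In one model, $\gamma^0=3$ and $\lambda_1=0$. In the other, $\gamma^0=2$ and $\lambda_1'f_t=\delta g(f_{1t})$, so that $y_{1t}$ is shifted by $\delta Y$.

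Let $Y,\tilde Y$ be independent copies given $x_{1t}$. The chi-square divergence between the two laws of the sample is
\[
(Ee^{\delta^2Y\tilde Y})^T-1\to\exp\{S\,E(E[Y\mid x_{1t}])^2\}-1\le e^{1/S}-1 .
\]
Let $S\to\infty$ slowly enough that the divergence tends to zero and $\delta\sup|g|\le1$. The other assumptions hold with fixed constants, because $\xi_{1t}$ is normal and the second factor is bounded by one. \qed

\subsection{Proof of Theorem \ref{T4}}

For $\mathbf m\in\mathbb R^T$, let $P_{\mathbf m}=\frac12N(\mathbf m,I)+\frac12N(-\mathbf m,I)$. Its score in direction $\mathbf u$ is $\mathbf u'y\tanh(\mathbf m'y)-\mathbf u'\mathbf m$. The Fisher information is at most $\|\mathbf u\|^2$, its value when the sign is observed. It is also at most $E(\mathbf u'y)^2(\mathbf m'y)^2$, which is bounded by $C\|\mathbf u\|^2\|\mathbf m\|^2$ when $\|\mathbf m\|\le1$. Integrating along a segment bounds the squared Hellinger distance:
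\[
\mathsf H^2(P_{\mathbf m},P_{\tilde{\mathbf m}})\le C\|\mathbf m-\tilde{\mathbf m}\|^2\min\{1,\|\mathbf m\|^2+\|\tilde{\mathbf m}\|^2\}.
\]

Let $\bar\delta^2=S/(nT)$, and draw $\delta_i=\pm\bar\delta(1,0,\dots,0)'$ with independent fair signs. Compare two thresholds in $\Gamma$ at distance $h=c_0\min\{1,1/r\}$. Condition on the design and subtract $\beta_i'x_{it}+\lambda_i'f_t$. The units are then independent with laws $P_{\mathbf m_i}$, where $\mathbf m_i=\bar\delta(q_{it}\I\{q_{it}\le\gamma\})_{t\le T}$. The two values of $\mathbf m_i$ have mean squared distance at most $C\bar\delta^2Th$.

By \eqref{shao} and a union bound, the event $\{\max_i\sum_tq_{it}^2\le CT\}$ has probability tending to one. On it, $\|\mathbf m_i\|^2\le CS/n$. Squared Hellinger distance is subadditive over independent units. So the conditional squared distance, multiplied by the indicator of this event, has mean at most
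\[
ChS\min\{1,S/n\}\le2Chr\le2Cc_0 .
\]
For small $c_0$, the total variation distance between the two mixtures is eventually at most $1/3$. Every estimator then errs by at least $h/2$ with probability at least $1/3$ under one of the mixtures, and hence for some choice of signs. \qed

\subsection{Proof of Theorem \ref{T5}}

As in the proof of Theorem \ref{T1}, we may treat the first and last thirds as independent and condition on $\hat\gamma$. In \eqref{e1}, $\varrho_i=R_id_i+O_*(\mu)$. By Assumption \ref{A2}(i),
\[
\|R_id_i\|_1\le\|R_i\|_4\|d_i\|_{4/3}\le C\|\delta_i\||\hat\gamma-\gamma^0|^{3/4}.
\]
The $\omega_i$ are conditionally centred and independent. In case (b), the $\theta$ coordinates of $\vartheta_i$ equal $\theta_i$. Since $r\asymp S$, Theorem \ref{T1} gives
\[
\frac1n\sum_i(\hat\theta_i-\theta_i)=O_p\big((nT)^{-1/2}+\mu+\bar\delta S^{-3/4}\big).
\]
Each term is $o(\bar\delta/\sqrt n)$, because $n=o(S)$ and $n^2v=o(S)$. \qed

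\end{document}
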